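\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Pf}{\mathcal{P}_f}
\newcommand{\El}{E_{\vec{\ell}}}
\newcommand{\Ex}{\mathcal{E}(E_{\vec{\ell}})}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{A Short Proof of the Thermodynamic Limit of Long-Range Dynamics for
Lattice Fermions and Quantum Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}
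\maketitle

\begin{abstract}
Bru and de Siqueira Pedra showed that, in the cyclic representation of a
periodic state, the dynamics of a lattice system with short-range and
mean-field interactions converges to a state-dependent short-range dynamics.
We give a short, self-contained proof. It rests on a finite-volume inequality
that holds in every state and follows from Duhamel's formula and Gronwall's
lemma. Direct integrals, orthogonal measures and the mean ergodic theorem are
not used, and no Lieb--Robinson bound is imported. The proof also removes the
finite-range assumption on the interactions inside the mean-field terms.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Bru and de Siqueira Pedra on the
quantum part of long-range, or mean-field, dynamics
\cite[Theorem 4.3]{BP-quantum}. The theorem identifies the infinite-volume
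limit of the Heisenberg evolution under the following conditions:

\begin{itemize}
\item The Hamiltonian is a translation-invariant short-range part plus a
series of mean-field terms of all orders. Both may depend on time.

\item The initial state is periodic, with no assumption on its correlations.
\end{itemize}

\noindent In each ergodic component of the initial state, the limit is a
short-range dynamics determined by a self-consistency equation
\cite{BP-classical}.

The idea that space averages become numbers in a suitable representation goes
back to Haag \cite{Haag}. It was developed for permutation-invariant models by
Thirring and Wehrl \cite{TW}, Hepp and Lieb \cite{HL} and B\'{o}na \cite{Bona},
among others. For open systems built from sums of one-site operators, variance
estimates justify the mean-field equations in clustering states \cite{FMLC}
and in mixtures of such states \cite{Carollo}. These works do not cover general
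short-range interactions, and we know of no earlier proof of the full theorem
other than that of \cite{BP-quantum}.

That proof treats ergodic states by Duhamel's formula, von Neumann's ergodic
theorem and Lieb--Robinson bounds for a volume-dependent decay function. To
reach all periodic states, it shows that the ergodic decomposition is an
orthogonal measure and disintegrates the cyclic representation by the theorems
of Tomita and Effros. This requires direct integrals of Hilbert spaces and of
representations \cite[Sections 5.1, 5.2, 5.6, 5.7 and 6]{BP-quantum}.

We keep two ideas of \cite{BP-quantum}: the long-range Hamiltonian is expanded
into a volume-dependent interaction, and its dynamics is compared with the
self-consistent one by Duhamel's formula. The supporting theory is replaced as
follows:

\begin{itemize}
\item The comparison involves only the \emph{sum} of the commutators of an
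observable with all terms of an interaction. We make this sum a seminorm. It
obeys a closed Gronwall inequality (Lemma \ref{gronwall}), and the long-range
model needs no decay function of its own.

\item The difference of the two dynamics is then bounded, in any state and any
box, by the fluctuations of the energy densities under the short-range
dynamics (Proposition \ref{comparison}).

\item These fluctuations vanish in local perturbations of an extreme periodic
state. We derive this from the definition of an extreme point (Lemmata
\ref{averages} and \ref{fluctuations}). No representation has appeared so far.

\item For a general periodic state, the matrix elements to be controlled are
\emph{by definition} scalar integrals of the quantities just estimated.
Dominated convergence ends the proof, and no Hilbert space is decomposed.
\end{itemize}

Several of these tools have precedents. Lemma \ref{gronwall} is a summed form
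of the integral inequality behind Lieb--Robinson bounds \cite{LR,NOS}. The
derivation of such inequalities by deleting terms of the generator appears in
\cite{RWW}, and Kuwahara \cite{Kuwahara} proved related geometry-free bounds
for few-body Hamiltonians. The seminorm is modeled on the triple norm of
interacting particle systems \cite[Chapter I]{Liggett} and its quantum version
\cite{Matsui}. Replacing averages by numbers one factor at a time is customary
in mean-field theory, see for instance \cite{Carollo}. Lemma \ref{averages} is
classical \cite[Section 4.3]{BR}, \cite[Theorem 1.16]{BP-memoir}, and a
boundary estimate like (\ref{boundary}) appears in \cite{JPS}. We prove each of
them in the form needed.

The main result is Theorem \ref{main}. Beyond textbook analysis, the only fact
we quote is the existence and uniqueness of the ergodic decomposition, which is
needed to state it.

Section \ref{sec-setting} fixes the setting and Section \ref{sec-self} defines
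the limit dynamics. Section \ref{sec-main} states the theorem and reduces it to
extreme states, which are treated in Section \ref{sec-proofs}. The appendix,
Section \ref{sec-appendix}, constructs the limit dynamics. That construction is
not part of \cite{BP-quantum}, where it is taken from \cite{BP-classical}. We
include it because it also follows from Lemma \ref{gronwall}. We write the
proofs for fermions. For quantum spins, regard every element as even and omit
the odd case of Lemma \ref{averages}.

\begin{notation}\mbox{}\newline
\emph{(i)} The norm of a $C^{\ast}$-algebra is written $\|\cdot\|$, and
$|A|^{2}\doteq A^{\ast}A$. Scalars are identified with multiples of the
unit.\newline
\emph{(ii)} $\int_{[s,t]}$ is the unoriented integral over the interval with
endpoints $s$ and $t$, in either order.
\end{notation}

\section{Algebraic Setting for Lattice Fermions}\label{sec-setting}

The definitions in this section are those of \cite[Section 2]{BP-quantum}.

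\subsection{CAR Algebra and Periodic States}

Let $\Pf$ be the set of non-empty finite subsets of $\Z^{d}$ and let
$\Lambda_{L}\doteq\{-L,\ldots,L\}^{d}$. Let $\U$ be the CAR algebra over
$\Z^{d}$ with a finite spin set, $\U_{X}$ the finite-dimensional subalgebra of
$X\in\Pf$, and $\U_{0}\doteq\bigcup_{X}\U_{X}$ the dense algebra of local
elements. If $X\cap Y=\emptyset$, then even elements of $\U_{X}$ commute with
$\U_{Y}$, and odd elements of $\U_{X}$ anticommute with odd elements of
$\U_{Y}$. The translation automorphisms are $\alpha_{x}$, $x\in\Z^{d}$.

The state space $E$ of $\U$ carries the weak$^{\ast}$ topology, in which it is
compact and metrizable. Fix $\vec{\ell}\in\mathbb{N}^{d}$ throughout, and set
\[
\Z_{\vec{\ell}}^{d}\doteq\prod_{i=1}^{d}\ell_{i}\Z\ ,\qquad
Q\doteq\prod_{i=1}^{d}\{0,\ldots,\ell_{i}-1\}\ .
\]
A functional on $\U$ is \emph{periodic} if it is invariant under $\alpha_{x}$
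for all $x\in\Z_{\vec{\ell}}^{d}$. The periodic states form a convex set $\El$,
whose set of extreme points is $\Ex$. Every $\rho\in\El$ is the barycenter of a
unique Borel probability measure $\mu_{\rho}$ with $\mu_{\rho}(\Ex)=1$
\cite[Theorem 1.9]{BP-memoir}.

\subsection{Short-Range Interactions}

Fix a symmetric function $\F:\Z^{d}\times\Z^{d}\to(0,1]$ with $\F(x,x)=1$ and
\[
\|\F\|_{1}\doteq\sup_{x}\sum_{y}\F(x,y)<\infty\ ,\qquad
\mathbf{D}\doteq\sup_{x,y}\sum_{z}\frac{\F(x,z)\F(z,y)}{\F(x,y)}<\infty\ .
\]
An \emph{interaction} is a family $\Psi=(\Psi_{Z})_{Z\in\Pf}$ of even elements
$\Psi_{Z}\in\U_{Z}$. Its adjoint is taken termwise. Let $\W_{1}$ be the Banach
space of interactions with $\Psi_{Z+x}=\alpha_{x}(\Psi_{Z})$ for all $Z,x$ and
\[
\|\Psi\|_{\W}\doteq\sup_{x,y}\sum_{Z\supseteq\{x,y\}}
\frac{\|\Psi_{Z}\|}{\F(x,y)}<\infty\ .
\]
Its self-adjoint part is $\W_{1}^{\R}$ and its unit sphere is $\Sph$. We also
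use the norm $\|\Psi\|_{0}\doteq\sum_{Z\ni0}\|\Psi_{Z}\|$, which is at most
$\|\Psi\|_{\W}$. Summing over $y$ in the definition of $\|\Psi\|_{\W}$ gives
\begin{equation}
\sum_{Z\ni x}|Z|\,\|\Psi_{Z}\|\leq\|\F\|_{1}\|\Psi\|_{\W}\ ,\qquad
\sum_{Z\ni x,\ Z\nsubseteq\Lambda}\|\Psi_{Z}\|
\leq\|\Psi\|_{\W}\sum_{y\notin\Lambda}\F(x,y)\ .  \label{sums}
\end{equation}
In particular, $\Sph$ \emph{is totally bounded for} $\|\cdot\|_{0}$. Indeed,
the terms with $0\in Z\subseteq\Lambda$ range over a bounded set in a
finite-dimensional space, and the others contribute uniformly little when
$\Lambda$ is large.

The local energy and the energy density of $\Psi\in\W_{1}$ are
\[
U_{L}^{\Psi}\doteq\sum_{Z\subseteq\Lambda_{L}}\Psi_{Z}\ ,\qquad
\en_{\Psi}\doteq\frac{1}{|Q|}\sum_{x\in Q}\sum_{Z\ni x}\frac{\Psi_{Z}}{|Z|}\ .
\]
They satisfy
\begin{equation}
\|U_{L}^{\Psi}\|\leq\sum_{Z\subseteq\Lambda_{L}}|Z|\,\|\Psi_{Z}\|
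\leq|\Lambda_{L}|\,\|\Psi\|_{0}\ ,\qquad
\|\en_{\Psi}\|\leq\|\Psi\|_{0}\ .  \label{energies}
\end{equation}

\subsection{Long-Range Models}

A translation-invariant \emph{long-range model} is a pair
$\m=(\Phi,(\mathfrak{a}_{n})_{n\in\mathbb{N}})$. Here $\Phi\in\W_{1}^{\R}$, and
$\mathfrak{a}_{n}$ is a finite signed Borel measure on $\Sph^{n}$ that is
invariant under
\begin{equation}
(\Psi^{(1)},\ldots,\Psi^{(n)})\mapsto
((\Psi^{(n)})^{\ast},\ldots,(\Psi^{(1)})^{\ast})\ .  \label{symmetry}
\end{equation}
The space $\M_{1}$ consists of the models with
\[
\|\m\|_{\M}\doteq\|\Phi\|_{\W}+\sum_{n\in\mathbb{N}}
n^{2}\|\F\|_{1}^{n-1}|\mathfrak{a}_{n}|(\Sph^{n})<\infty\ .
\]
Note that $\|\F\|_{1}\geq1$. The Hamiltonian of $\m$ in the box $\Lambda_{L}$ is
\begin{equation}
U_{L}^{\m}\doteq U_{L}^{\Phi}+\sum_{n\in\mathbb{N}}|\Lambda_{L}|^{1-n}
\int_{\Sph^{n}}U_{L}^{\Psi^{(1)}}\cdots U_{L}^{\Psi^{(n)}}\,
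\dd\mathfrak{a}_{n}\ .  \label{hamiltonian}
\end{equation}

\subsection{Local Dynamics}

A continuous path $H$ of self-adjoint elements of $\U$ generates
$\ast$-automorphisms $\tau_{t,s}$ with $\tau_{s,s}(A)=A$ and
\[
\partial_{t}\tau_{t,s}(A)=i\tau_{t,s}([H(t),A])\ ,\qquad
\partial_{s}\tau_{t,s}(A)=-i[H(s),\tau_{t,s}(A)]\ .
\]
If $H^{\prime}$ generates $\tau^{\prime}$, then differentiating
$u\mapsto\tau_{u,s}^{\prime}(\tau_{t,u}(A))$ gives Duhamel's formula
\begin{equation}
\tau_{t,s}^{\prime}(A)-\tau_{t,s}(A)=i\int_{s}^{t}\tau_{u,s}^{\prime}
\big([H^{\prime}(u)-H(u),\tau_{t,u}(A)]\big)\,\dd u\ .  \label{duhamel}
\end{equation}
For $\m\in C(\R;\M_{1})$, let $\tau^{(L,\m)}$ be generated by $U_{L}^{\m(u)}$.
For $\Theta\in C(\R;\W_{1}^{\R})$ and $\Lambda\in\Pf$, let
$\tau^{(\Lambda,\Theta)}$ be generated by
$\sum_{Z\subseteq\Lambda}\Theta_{Z}(u)$, and write
$\tau^{(L,\Theta)}\doteq\tau^{(\Lambda_{L},\Theta)}$.

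\section{Self-Consistent Interactions and Dynamics}\label{sec-self}

The two propositions of this section give meaning to the limit in Theorem
\ref{main}. They correspond to \cite[Proposition 3.7 and Theorem
6.5]{BP-classical} and are proven in Section \ref{sec-appendix}.

\begin{proposition}[Short-range dynamics at infinite volume]
\label{short-range}\mbox{}\newline
For $\Theta\in C(\R;\W_{1}^{\R})$ and $A\in\U$, the norm limit
$\tau_{t,s}^{\Theta}(A)\doteq\lim_{\Lambda}\tau_{t,s}^{(\Lambda,\Theta)}(A)$
exists along $\Pf$, directed by inclusion, locally uniformly in $s,t$. The maps
$\tau_{t,s}^{\Theta}$ are $\ast$-automorphisms and commute with translations.
\end{proposition}

The \emph{approximating interaction} of $\m\in\M_{1}$ at a state $\xi\in E$ is
\[
\Phi^{(\m,\xi)}\doteq\Phi+\sum_{n\in\mathbb{N}}\int_{\Sph^{n}}
\sum_{k=1}^{n}\Psi^{(k)}\prod_{j\neq k}\xi(\en_{\Psi^{(j)}})\,
\dd\mathfrak{a}_{n}\ ,
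\]
where the integral is taken separately for each $Z\in\Pf$. It is self-adjoint
by (\ref{symmetry}) and linear in $\m$. By (\ref{energies}),
\begin{equation}
\|\Phi^{(\m,\xi)}\|_{\W}\leq\|\m\|_{\M}\ ,\qquad
\|\Phi^{(\m,\xi)}-\Phi^{(\m,\xi^{\prime})}\|_{\W}\leq\|\m\|_{\M}
\sup_{\Psi\in\Sph}|\xi(\en_{\Psi})-\xi^{\prime}(\en_{\Psi})|\ .
\label{lipschitz}
\end{equation}
Since $\{\en_{\Psi}:\Psi\in\Sph\}$ is totally bounded,
$(\m,\xi)\mapsto\Phi^{(\m,\xi)}$ is continuous from $\M_{1}\times E$ to
$\W_{1}^{\R}$.

\begin{proposition}[Self-consistent interaction]
\label{self-consistency}\mbox{}\newline
Fix $\m\in C(\R;\M_{1})$ and $s\in\R$. For each $\rho\in E$ there is a unique
$\Theta^{s,\rho}\in C(\R;\W_{1}^{\R})$ such that
\begin{equation}
\Theta^{s,\rho}(t)=\Phi^{(\m(t),\xi(t))}\quad\text{with}\quad
\xi(t)=\rho\circ\tau_{t,s}^{\Theta^{s,\rho}}\ ,\qquad t\in\R\ .  \label{sc}
\end{equation}
For $t\in\R$ and $A\in\U$, the function
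\[
\mathfrak{T}_{t,s}(A):\ \rho\mapsto\tau_{t,s}^{\Theta^{s,\rho}}(A)
\]
belongs to the $C^{\ast}$-algebra $\mathfrak{U}\doteq C(E;\U)$.
\end{proposition}

By uniqueness, $\xi(t)$ is the state $\varpi^{\m}(s,t;\rho)$ of
\cite[Theorem 4.1]{BP-quantum}. Hence $\mathfrak{T}_{t,s}(A)$ is the element
denoted there by
$\mathfrak{T}_{t,s}^{\mathbf{\Phi}^{(\m,\varpi^{\m}(\alpha,\cdot))}}(A)|_{\alpha=s}$.

\section{Thermodynamic Limit of Long-Range Dynamics}\label{sec-main}

View $\U$ as the algebra of constant functions in $\mathfrak{U}$. As in
\cite{BP-quantum}, a state $\rho\in\El$ is extended to $\mathfrak{U}$ by
\begin{equation}
\rho(f)\doteq\int_{\Ex}\hat{\rho}(f(\hat{\rho}))\,\mu_{\rho}(\dd\hat{\rho})\ ,
\qquad f\in\mathfrak{U}\ .  \label{extension}
\end{equation}

\begin{theorem}[Long-range dynamics in periodic states]
\label{main}\mbox{}\newline
Let $\m\in C(\R;\M_{1})$ and $\rho\in\El$. Let $(\mathcal{H},\Pi,\Omega)$ be any
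cyclic representation of the state (\ref{extension}) on $\mathfrak{U}$, and put
$\pi\doteq\Pi|_{\U}$.\newline
\emph{(i)} For all $s,t\in\R$ and $A\in\U$,
\[
\lim_{L\to\infty}\pi\big(\tau_{t,s}^{(L,\m)}(A)\big)
=\Pi\big(\mathfrak{T}_{t,s}(A)\big)
\]
in the $\sigma$-weak and in the strong operator topology.\newline
\emph{(ii)} $\Pi(\mathfrak{U})^{\prime\prime}=\pi(\U)^{\prime\prime}$, and
$(\mathcal{H},\pi,\Omega)$ is a cyclic representation of $\rho$ as a state on
$\U$.
\end{theorem}

Assertion (i) contains \cite[Theorem 4.3]{BP-quantum}. That theorem assumes in
addition that $\m$ is bounded in time and that the measures $\mathfrak{a}_{n}$
are carried by interactions of one fixed finite range. Assertion (ii)
identifies $\pi$ with the GNS representation of $\rho$, as in
\cite[Proposition 4.2]{BP-quantum}. It is not used to prove (i).

\begin{proof}
By (\ref{extension}), for all $f,g\in\mathfrak{U}$,
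\begin{equation}
\langle\Pi(f)\Omega,\Pi(g)\Pi(f)\Omega\rangle=\int_{\Ex}
\hat{\rho}\big(f(\hat{\rho})^{\ast}g(\hat{\rho})f(\hat{\rho})\big)\,
\mu_{\rho}(\dd\hat{\rho})\ .  \label{matrix}
\end{equation}

\noindent\underline{(i):} Take
$g=g_{L}\doteq\tau_{t,s}^{(L,\m)}(A)-\mathfrak{T}_{t,s}(A)$, so that
$\|g_{L}\|\leq2\|A\|$. The integrand tends to zero for each $\hat{\rho}$, by
Theorem \ref{extreme} below. So does the integral, by dominated convergence.
Polarization and cyclicity give $\Pi(g_{L})\to0$ in the weak operator topology,
which agrees with the $\sigma$-weak topology on bounded sets. If $A$ is
unitary, this is weak convergence of unitaries to a unitary, hence strong
convergence. The unitaries span $\U$.

\medskip\noindent\underline{(ii):} For $B\in\U$, let $\hat{B}\in\mathfrak{U}$
be the scalar function $\xi\mapsto\xi(B)$, and let $B_{L}\in\U$ be the space
average (\ref{average}). Take $g=|B_{L}-\hat{B}|^{2}$ in (\ref{matrix}). Lemma
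\ref{averages} and dominated convergence show that
$\pi(B_{L})\to\Pi(\hat{B})$ strongly. Thus
$\Pi(\hat{B})\in\pi(\U)^{\prime\prime}$. The functions $\hat{B}$ generate
$C(E;\mathbb{C})$ by the Stone--Weierstrass theorem, and $C(E;\mathbb{C})$ and
$\U$ generate $\mathfrak{U}$ by partitions of unity. Therefore
$\Pi(\mathfrak{U})\subseteq\pi(\U)^{\prime\prime}$. In particular, the closure
of $\pi(\U)\Omega$ contains the dense subspace $\Pi(\mathfrak{U})\Omega$.
\end{proof}

\section{Technical Proofs}\label{sec-proofs}

Fix $\m\in C(\R;\M_{1})$ and a compact interval $I$. All times are taken in
$I$, and $M\doteq\max_{u\in I}\|\m(u)\|_{\M}$.

\subsection{Commutator Estimates from Gronwall's Lemma}

Let $w:\Z^{d}\to(0,\infty)$ be a weight and put $w(X)\doteq\sum_{x\in X}w(x)$.
For $A\in\U_{0}$, define the seminorm
\begin{equation}
N_{w}(A)\doteq\sup\Big\{\sum_{Z\in\Pf}\|[\Psi_{Z},A]\|\ :\
\sum_{Z\ni x}\|\Psi_{Z}\|\leq w(x)\text{ for all }x\in\Z^{d}\Big\}\ .
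\label{seminorm}
\end{equation}
The supremum runs over all interactions, translation-invariant or not. Outside
the appendix we only need $w=1$, for which $w(X)=|X|$ and we write $N$ for
$N_{w}$. If $A\in\U_{X}$, only the sets $Z$ that meet $X$ contribute, so
\begin{equation}
N_{w}(A)\leq2w(X)\|A\|\ .  \label{local}
\end{equation}

\begin{lemma}[Growth of the summed commutators]
\label{gronwall}\mbox{}\newline
Let $\tau$ be generated by a finite sum $H(u)=\sum_{Y}h_{Y}(u)$, where
$h_{Y}(u)\in\U_{Y}$ is even, self-adjoint and continuous in $u$. Suppose that
\begin{equation}
\sum_{Y\ni x}w(Y)\|h_{Y}(u)\|\leq\kappa\,w(x)\ ,\qquad x\in\Z^{d},\ u\in I\ .
\label{kappa}
\end{equation}
Then $N_{w}(\tau_{t,s}(A))\leq\ee^{2\kappa|t-s|}N_{w}(A)$ for all $A\in\U_{0}$.
\end{lemma}

\begin{proof}
Take $\Psi$ as in (\ref{seminorm}) and $Z\in\Pf$. Let $\tau^{\prime}$ be
generated by the terms $h_{Y}$ with $Y\cap Z=\emptyset$. It fixes $\Psi_{Z}$,
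so $\|[\Psi_{Z},\tau_{t,s}^{\prime}(A)]\|=\|[\Psi_{Z},A]\|$. By
(\ref{duhamel}),
\[
\|[\Psi_{Z},\tau_{t,s}(A)]\|\leq\|[\Psi_{Z},A]\|+2\|\Psi_{Z}\|\int_{[s,t]}
\sum_{Y:\,Y\cap Z\neq\emptyset}\|[h_{Y}(u),\tau_{t,u}(A)]\|\,\dd u\ .
\]
Sum over $Z$ and use $\sum_{Z:\,Z\cap Y\neq\emptyset}\|\Psi_{Z}\|\leq w(Y)$. By
(\ref{kappa}), the interaction $(w(Y)h_{Y}(u))_{Y}$ is $\kappa$ times one of
those allowed in (\ref{seminorm}). Hence
\[
N_{w}(\tau_{t,s}(A))\leq N_{w}(A)
+2\kappa\int_{[s,t]}N_{w}(\tau_{t,u}(A))\,\dd u\ .
\]
The integrand is continuous by (\ref{local}), because $\tau_{t,u}(A)$ stays in
a fixed local algebra. Apply Gronwall's lemma in the variable $s$.
\end{proof}

\begin{corollary}[Volume-independent bound for long-range models]
\label{uniform}\mbox{}\newline
For all $L\in\mathbb{N}$ and $A\in\U_{0}$,
\[
N\big(\tau_{t,s}^{(L,\m)}(A)\big)\leq\ee^{2\|\F\|_{1}M|t-s|}N(A)\ .
\]
\end{corollary}

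\begin{proof}
Expanding the products in (\ref{hamiltonian}) gives, at each time,
$U_{L}^{\m}=\sum_{Y\subseteq\Lambda_{L}}h_{Y}$ with
\[
h_{Y}\doteq\Phi_{Y}+\sum_{n\in\mathbb{N}}|\Lambda_{L}|^{1-n}\int_{\Sph^{n}}
\sum_{Z_{1}\cup\cdots\cup Z_{n}=Y}\Psi_{Z_{1}}^{(1)}\cdots\Psi_{Z_{n}}^{(n)}\,
\dd\mathfrak{a}_{n}\ .
\]
These terms are even, continuous in time and, by (\ref{symmetry}),
self-adjoint. If $Y=Z_{1}\cup\cdots\cup Z_{n}$ contains $x$, then some $Z_{k}$
contains $x$, and $|Y|\leq n\prod_{j}|Z_{j}|$. Use (\ref{sums}) to sum over
$Z_{k}\ni x$ and (\ref{energies}) to sum over the other $n-1$ sets. The volume
factors cancel, and
\[
\sum_{Y\ni x}|Y|\,\|h_{Y}\|\leq\|\F\|_{1}\Big(\|\Phi\|_{\W}
+\sum_{n\in\mathbb{N}}n^{2}|\mathfrak{a}_{n}|(\Sph^{n})\Big)\leq\|\F\|_{1}M\ .
\]
This is (\ref{kappa}) for $w=1$.
\end{proof}

\subsection{Comparison of Dynamics at Finite Volume}

For $\omega,\xi\in E$, the quantity
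\begin{equation}
\Delta_{L}(\omega,\xi)\doteq\sup_{\Psi\in\Sph}\ \omega\Big(\Big|
\frac{U_{L}^{\Psi}}{|\Lambda_{L}|}-\xi(\en_{\Psi})\Big|^{2}\Big)^{1/2}\leq2
\label{delta}
\end{equation}
measures how much the energy densities in the state $\omega$ fluctuate around
the values predicted by $\xi$.

\begin{proposition}[Error of the short-range approximation]
\label{comparison}\mbox{}\newline
Let $\xi\in C(\R;E)$ and $\Theta(u)\doteq\Phi^{(\m(u),\xi(u))}$. For all
$\omega\in E$, $L\in\mathbb{N}$ and $A\in\U_{0}$,
\[
\big|\omega\big(\tau_{t,s}^{(L,\m)}(A)-\tau_{t,s}^{(L,\Theta)}(A)\big)\big|
\leq M\ee^{2\|\F\|_{1}M|t-s|}N(A)\int_{[s,t]}
\Delta_{L}\big(\omega\circ\tau_{u,s}^{(L,\Theta)},\xi(u)\big)\,\dd u\ .
\]
\end{proposition}

\noindent The integrand is a supremum of continuous functions, so it is
measurable.

\begin{proof}
Fix $u$, a state $\nu$ and $B\in\U_{0}$. For
$\Psi^{(1)},\ldots,\Psi^{(n)}\in\Sph$, put
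\[
P_{j}\doteq|\Lambda_{L}|^{-1}U_{L}^{\Psi^{(j)}},\qquad
c_{j}\doteq\xi(u)(\en_{\Psi^{(j)}})\ ,\qquad
D_{k}\doteq[U_{L}^{\Psi^{(k)}},B]\ .
\]
Then $\|P_{j}\|\leq1$, $|c_{j}|\leq1$ and $\|D_{k}\|\leq N(B)$. By the Leibniz
rule,
\[
[U_{L}^{\m(u)}-U_{L}^{\Theta(u)},B]=\sum_{n\in\mathbb{N}}\int_{\Sph^{n}}
\sum_{k=1}^{n}\Big(P_{1}\cdots P_{k-1}D_{k}P_{k+1}\cdots P_{n}
-D_{k}\prod_{j\neq k}c_{j}\Big)\,\dd\mathfrak{a}_{n}(u)\ .
\]
In each product, replace the factors $P_{j}$ by $c_{j}$ one at a time, working
from the two ends towards $D_{k}$. Each replacement changes the expectation in
$\nu$ by $\nu((P_{j}-c_{j})R)$ or $\nu(R(P_{j}-c_{j}))$, for some $R$ with
$\|R\|\leq N(B)$. By the Cauchy--Schwarz inequality, and since $\Sph$ is stable
under adjoints, both have modulus at most $N(B)\Delta_{L}(\nu,\xi(u))$. There
are $n(n-1)$ replacements at order $n$, so
\[
\big|\nu\big([U_{L}^{\m(u)}-U_{L}^{\Theta(u)},B]\big)\big|
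\leq M\,N(B)\,\Delta_{L}(\nu,\xi(u))\ .
\]
Now apply (\ref{duhamel}) with $\tau=\tau^{(L,\m)}$ and
$\tau^{\prime}=\tau^{(L,\Theta)}$. Use the last bound with
$\nu=\omega\circ\tau_{u,s}^{\prime}$ and $B=\tau_{t,u}(A)$, and estimate $N(B)$
by Corollary \ref{uniform}.
\end{proof}

\subsection{Space Averages in Extreme States}

For $B\in\U$, define
\begin{equation}
B_{L}\doteq\frac{1}{|\Gamma_{L}|}\sum_{x\in\Gamma_{L}}\alpha_{x}(B)\ ,\qquad
\Gamma_{L}\doteq\Lambda_{L}\cap\Z_{\vec{\ell}}^{d}\ .  \label{average}
\end{equation}

\begin{lemma}[Law of large numbers]
\label{averages}\mbox{}\newline
For all $\hat{\rho}\in\Ex$ and $B,C\in\U$,
\[
\lim_{L\to\infty}\hat{\rho}\big(C^{\ast}|B_{L}-\hat{\rho}(B)|^{2}C\big)=0\ .
\]
\end{lemma}

\begin{proof}
The square root of this expression is a seminorm in each of $B$ and $C$, and it
is at most $2\|B\|\|C\|$. We may therefore take $B,C$ local, with $B$ either
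odd and self-adjoint, or even with $0\leq B\leq1$.

In the odd case, distant translates of $B$ anticommute, so
$\|B_{L}^{2}\|=O(|\Gamma_{L}|^{-1})$. As $\hat{\rho}(B)=\hat{\rho}(B_{L})$, the
claim follows.

In the even case,
\begin{equation}
\sup_{x}\|[B_{L},\alpha_{x}(A)]\|=O(|\Gamma_{L}|^{-1})\ ,\qquad A\in\U_{0}\ .
\label{central}
\end{equation}
Commuting $B_{L}$ with $C$ and $C^{\ast}$, we bound the expression in the lemma
by $\|C\|^{2}(\hat{\rho}(B_{L}^{2})-\hat{\rho}(B)^{2})+o(1)$. Consider the
functionals $\varphi_{L}(A)\doteq\hat{\rho}(B_{L}A_{L})$, which have norm at
most one, and let $\varphi$ be any of their weak$^{\ast}$ limit points. It is
periodic, since $\|(\alpha_{x}(A))_{L}-A_{L}\|\to0$ for
$x\in\Z_{\vec{\ell}}^{d}$. By (\ref{central}), for local $A$,
\[
\varphi_{L}(A^{\ast}A)=\frac{1}{|\Gamma_{L}|}\sum_{x\in\Gamma_{L}}
\hat{\rho}\big(\alpha_{x}(A)^{\ast}B_{L}\alpha_{x}(A)\big)+o(1)\ .
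\]
Each summand lies between $0$ and $\hat{\rho}(A^{\ast}A)$. Thus $\varphi$ and
$\hat{\rho}-\varphi$ are positive and periodic, and extremality forces
$\varphi=\varphi(1)\hat{\rho}=\hat{\rho}(B)\hat{\rho}$. Consequently
$\hat{\rho}(B_{L}^{2})=\varphi_{L}(B)\to\hat{\rho}(B)^{2}$.
\end{proof}

\begin{lemma}[Energy fluctuations under short-range dynamics]
\label{fluctuations}\mbox{}\newline
Let $\hat{\rho}\in\Ex$ and $\omega\doteq\hat{\rho}(C^{\ast}\,\cdot\,C)$, where
$C\in\U$ and $\hat{\rho}(C^{\ast}C)=1$. For all $\Theta\in C(\R;\W_{1}^{\R})$
and all times $s,u$,
\[
\lim_{L\to\infty}\Delta_{L}\big(\omega\circ\tau_{u,s}^{(L,\Theta)},\
\hat{\rho}\circ\tau_{u,s}^{\Theta}\big)=0\ .
\]
\end{lemma}

\begin{proof}
The expression under the supremum in (\ref{delta}) is a seminorm in $\Psi$, and
it is at most $2\|\Psi\|_{0}$. Since $\Sph$ is totally bounded for
$\|\cdot\|_{0}$, it suffices to treat one fixed $\Psi\in\Sph$. Put
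\[
G^{\Lambda}\doteq\tau_{u,s}^{(\Lambda,\Theta)}
\Big(\sum_{Z:\,0\in Z\subseteq\Lambda}\frac{\Psi_{Z}}{|Z|}\Big)\ ,\qquad
G\doteq\tau_{u,s}^{\Theta}\Big(\sum_{Z\ni0}\frac{\Psi_{Z}}{|Z|}\Big)\ ,\qquad
B\doteq\tau_{u,s}^{\Theta}(\en_{\Psi})\ .
\]
Then $\|G^{\Lambda}\|\leq1$. Proposition \ref{short-range} gives
$G^{\Lambda}\to G$ and $B=|Q|^{-1}\sum_{x\in Q}\alpha_{x}(G)$. With errors
measured in norm,
\begin{equation}
\frac{\tau_{u,s}^{(L,\Theta)}(U_{L}^{\Psi})}{|\Lambda_{L}|}
=\frac{1}{|\Lambda_{L}|}\sum_{x\in\Lambda_{L}}\alpha_{x}(G^{\Lambda_{L}-x})
=\frac{1}{|\Lambda_{L}|}\sum_{x\in\Lambda_{L}}\alpha_{x}(G)+o(1)
=B_{L}+o(1)\ .  \label{boundary}
\end{equation}
The first equality is the translation invariance of $\Psi$ and $\Theta$. The
second holds because $\Lambda_{L}-x$ contains any given finite set for all but
$O(L^{d-1})$ sites $x\in\Lambda_{L}$. The third holds because $\Lambda_{L}$ and
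$\Gamma_{L}+Q$ differ by $O(L^{d-1})$ sites. Now apply Lemma \ref{averages}.
\end{proof}

\subsection{Limit Dynamics in Extreme States}

\begin{theorem}[Long-range dynamics in extreme states]
\label{extreme}\mbox{}\newline
For all $\hat{\rho}\in\Ex$ and $A,C\in\U$,
\[
\lim_{L\to\infty}\hat{\rho}\Big(C^{\ast}\big(\tau_{t,s}^{(L,\m)}(A)
-\tau_{t,s}^{\Theta^{s,\hat{\rho}}}(A)\big)C\Big)=0\ .
\]
\end{theorem}

\begin{proof}
Automorphisms are isometric, so we may take $A$ local. The expression vanishes
if $\hat{\rho}(C^{\ast}C)=0$, so we may also assume that
$\omega\doteq\hat{\rho}(C^{\ast}\,\cdot\,C)$ is a state. By (\ref{sc}),
Proposition \ref{comparison} applies to $\Theta=\Theta^{s,\hat{\rho}}$ and
$\xi(u)=\hat{\rho}\circ\tau_{u,s}^{\Theta}$. Its right-hand side tends to zero,
by Lemma \ref{fluctuations} and dominated convergence. Finally,
$\tau_{t,s}^{(L,\Theta)}(A)\to\tau_{t,s}^{\Theta}(A)$ in norm.
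\end{proof}

\section{Appendix: Construction of the Limit Dynamics}\label{sec-appendix}

\subsection{Short-Range Dynamics}

\begin{proof}[Proof of Proposition \ref{short-range}]
Let $\|\Theta(u)\|_{\W}\leq M$ on a compact interval $I$ containing $s$ and
$t$. For $\Lambda\in\Pf$, choose the weight
$w(x)\doteq\sum_{z\notin\Lambda}\F(x,z)$. Then
\[
\sum_{Y\ni x}w(Y)\|\Theta_{Y}(u)\|\leq M\sum_{y}\F(x,y)w(y)
\leq\mathbf{D}M\,w(x)\ ,
\]
so Lemma \ref{gronwall} applies to $\tau^{(\Lambda,\Theta)}$ with
$\kappa=\mathbf{D}M$. By (\ref{sums}), the terms $\Theta_{Z}(u)$ with
$Z\nsubseteq\Lambda$ form $M$ times an interaction allowed in (\ref{seminorm}).
For finite $\Lambda^{\prime}\supseteq\Lambda$ and $A\in\U_{X}$, (\ref{duhamel})
and (\ref{local}) therefore give
\[
\big\|\tau_{t,s}^{(\Lambda^{\prime},\Theta)}(A)
-\tau_{t,s}^{(\Lambda,\Theta)}(A)\big\|
\leq2M|t-s|\,\ee^{2\mathbf{D}M|t-s|}\,\|A\|
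\sum_{x\in X}\sum_{z\notin\Lambda}\F(x,z)\ ,
\]
an estimate of the type obtained in \cite{NOS}. The net is thus Cauchy,
uniformly in $s,t\in I$, for local $A$ and then for all $A$. The limit is a
$\ast$-homomorphism with inverse $\tau_{s,t}^{\Theta}$. It commutes with
translations because $\alpha_{x}\circ\tau_{t,s}^{(\Lambda,\Theta)}
=\tau_{t,s}^{(\Lambda+x,\Theta)}\circ\alpha_{x}$.
\end{proof}

Suppose that $\Theta$ and $\Theta^{\prime}$ are both bounded by $M$ on $I$.
Apply (\ref{duhamel}) and Lemma \ref{gronwall} in finite volume, now with $w=1$
and $\kappa=\|\F\|_{1}M$, and pass to the limit. For $A\in\U_{X}$ this gives
\begin{equation}
\big\|\tau_{t,s}^{\Theta}(A)-\tau_{t,s}^{\Theta^{\prime}}(A)\big\|
\leq c\,|X|\,\|A\|\int_{[s,t]}\|\Theta(u)-\Theta^{\prime}(u)\|_{\W}\,\dd u\ ,
\qquad c\doteq2\ee^{2\|\F\|_{1}M|I|}\ .  \label{stability}
\end{equation}

\subsection{Solution of the Self-Consistency Equation}

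\begin{proof}[Proof of Proposition \ref{self-consistency}]
Take a compact interval $I\ni s$ and put
$M\doteq\max_{u\in I}\|\m(u)\|_{\M}$. Let $\mathcal{K}$ be the closed ball of
radius $M$ in $C(I\times E;\W_{1}^{\R})$. For $\Theta\in\mathcal{K}$, define
\[
(\mathcal{F}\Theta)(t,\rho)\doteq\Phi^{(\m(t),\xi)}\qquad\text{with}\qquad
\xi=\rho\circ\tau_{t,s}^{\Theta(\cdot,\rho)}\ .
\]
By Proposition \ref{short-range} and (\ref{stability}), the map
$(t,\rho)\mapsto\tau_{t,s}^{\Theta(\cdot,\rho)}(A)$ is norm continuous for
local $A$, hence for all $A$. So $\xi$ depends continuously on $(t,\rho)$, and
$\mathcal{F}\Theta\in\mathcal{K}$ by (\ref{lipschitz}).

Apply (\ref{stability}) to each term $\Psi_{Z}/|Z|$ of $\en_{\Psi}$, for
$\Psi\in\Sph$. The factors $|Z|$ cancel, and (\ref{lipschitz}) yields
\[
\|(\mathcal{F}\Theta-\mathcal{F}\Theta^{\prime})(t,\rho)\|_{\W}
\leq cM\int_{[s,t]}\|(\Theta-\Theta^{\prime})(u,\rho)\|_{\W}\,\dd u\ .
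\]
Thus $\mathcal{F}^{k}$ has Lipschitz constant at most $(cM|I|)^{k}/k!$, and
$\mathcal{F}$ has a fixed point. It solves (\ref{sc}) on $I$ and has the
required continuity in $\rho$. For a single $\rho$, every solution of
(\ref{sc}) is bounded by $M$ on $I$, so the same inequality and Gronwall's
lemma give uniqueness. The solutions on different intervals therefore agree and
define a solution on $\R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP-quantum} J.-B. Bru and W. de Siqueira Pedra, Quantum dynamics
generated by long-range interactions for lattice fermions and quantum spins,
arXiv:2009.05320.

\bibitem{BP-classical} J.-B. Bru and W. de Siqueira Pedra, Classical dynamics
generated by long-range interactions for lattice fermions and quantum spins,
arXiv:2009.05315.

\bibitem{Haag} R. Haag, The mathematical structure of the
Bardeen--Cooper--Schrieffer model, \emph{Nuovo Cimento} \textbf{25} (1962),
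287--299.

\bibitem{TW} W. Thirring and A. Wehrl, On the mathematical structure of the
B.C.S.-model, \emph{Commun. Math. Phys.} \textbf{4} (1967), 303--314.

\bibitem{HL} K. Hepp and E. H. Lieb, Phase transitions in reservoir-driven open
systems with applications to lasers and superconductors, \emph{Helv. Phys.
Acta} \textbf{46} (1973), 573--603.

\bibitem{Bona} P. B\'{o}na, The dynamics of a class of quantum mean-field
theories, \emph{J. Math. Phys.} \textbf{29} (1988), 2223--2235.

\bibitem{FMLC} E. Fiorelli, M. M\"{u}ller, I. Lesanovsky and F. Carollo,
Mean-field dynamics of open quantum systems with collective operator-valued
rates: validity and application, arXiv:2302.04155.

\bibitem{Carollo} F. Carollo, Don't truncate, decompose: mean-field dynamics of
long-range quantum systems from strongly correlated states, arXiv:2607.25434.

\bibitem{LR} E. H. Lieb and D. W. Robinson, The finite group velocity of
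quantum spin systems, \emph{Commun. Math. Phys.} \textbf{28} (1972), 251--257.

\bibitem{NOS} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of
correlations in quantum lattice systems, \emph{J. Stat. Phys.} \textbf{124}
(2006), 1--13.

\bibitem{RWW} C. Rubiliani, M. Wesle and T. Wessel, Lieb--Robinson bounds for
irreversible dynamics via adaptive Dyson expansion, arXiv:2610.12731.

\bibitem{Kuwahara} T. Kuwahara, Exponential bound on information spreading
induced by quantum many-body dynamics with long-range interactions,
arXiv:1509.00521.

\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer,
1985.

\bibitem{Matsui} T. Matsui, Markov semigroups on UHF algebras, \emph{Rev. Math.
Phys.} \textbf{5} (1993), 587--600.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 1}, 2nd ed., Springer, 1987.

\bibitem{BP-memoir} J.-B. Bru and W. de Siqueira Pedra, Non-cooperative
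equilibria of Fermi systems with long range interactions, \emph{Mem. Amer.
Math. Soc.} \textbf{224} (2013), no. 1052.

\bibitem{JPS} V. Jak\v{s}i\'{c}, C.-A. Pillet and A. Szczepanek, Dynamical
conservation laws in quantum spin systems, arXiv:2610.21489.

\end{thebibliography}

\end{document}
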